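\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\w}{\omega}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Rational curves and the transcendental regulator]{Rational curves, monodromy, and the transcendental regulator on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Doran, Kerr and Lewis that the transcendental regulator on $K_1$ is non-trivial for a very general lattice-polarized $K3$ surface of Picard rank less than $20$. A rational curve is made to break in two on a smooth fiber, so that a membrane integral acquires monodromy while the periods do not. The Hodge-$\mathcal D$-conjecture is not used. The argument applies to every non-isotrivial family, and shows that the regulator vanishes for at most countably many projective $K3$ surfaces.
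\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the existence of $K_1$-classes with non-zero transcendental regulator on $K3$ surfaces. We first compute the monodromy of the regulator of a cycle supported on two rational curves, one of which breaks (\S\ref{S2}). We then produce curves that break in the required way, by a lattice estimate at points where the Picard number jumps (\S\ref{S3}). The two are combined in \S\ref{S4}. Before this we fix notation, state the results, and relate the argument to earlier work.

Let $X$ be a complex projective $K3$ surface. A class $\xi$ in Bloch's group $\CH^2(X,1)$ \cite{B} is represented by a sum $\sum_j(Z_j,\varphi_j)$ of curves with rational functions such that $\sum_j\operatorname{div}\varphi_j=0$. The $1$-cycle $\sum_j\varphi_j^{-1}[-\infty,0]$ bounds a $2$-chain $\Gamma$, called a membrane. The transcendental regulator is given by
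\begin{equation}\label{reg}
\Phi_{2,1}:\CH^2(X,1)\to\frac{H^{2,0}(X)^\vee}{H_2(X,\Q)},
\qquad \Phi_{2,1}(\xi)(\w)=\pm\int_\Gamma\w;
\end{equation}
see \cite{KLM}. It kills torsion and decomposable classes.

By a \emph{family} we mean a smooth proper holomorphic map $\X\to S$ onto a connected complex manifold, with $K3$ fibers $X_s$ and a relatively ample line bundle $L$. It is \emph{non-isotrivial} if its period map is not constant. A property holds for \emph{very general} $s$ if it holds outside a countable union of locally closed complex submanifolds of positive codimension.

\begin{thm}\label{main}
The transcendental regulator $\Phi_{2,1}$ is non-trivial for the very general member of any non-isotrivial family of $K3$ surfaces.
\end{thm}

Applying this to subfamilies, we obtain:

\begin{cor}\label{countable}
Up to isomorphism, $\Phi_{2,1}$ vanishes for at most countably many complex projective $K3$ surfaces.
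\end{cor}

The main theorem of Chen, Doran, Kerr and Lewis is a special case.\footnote{In \cite{CDKL} the target of $\Phi_{2,1}$ is written $H^{2,0}_v(X)^\vee/H_2^v(X,\Q)$, where $v$ refers to the orthogonal complement of the monodromy invariants. In an algebraic family the invariants form a constant Hodge structure, so they cannot contain $H^{2,0}$ if the family is non-isotrivial. They are then of type $(1,1)$, and the two targets agree.}

\begin{cor}[{cf.\ \cite[Theorem 1.1]{CDKL}}]\label{cdkl}
The map $\Phi_{2,1}$ is non-trivial for a very general algebraic $K3$ surface. For each $\ell<20$, it is non-trivial for the very general member of every $(20-\ell)$-dimensional subfamily of the moduli of polarized $K3$ surfaces with generic Picard rank $\ell$. Here ``very general'' may also be taken to mean outside countably many proper Zariski closed subsets.
\end{cor}

All three statements are proved in \S\ref{S4}. The idea is as follows. In a family over a disk, the periods of a holomorphic $2$-form $\w_t$ are single-valued. Suppose that a rational curve breaks into $A\cup B$ at $t=0$, where the class of $B$ does not remain algebraic, and that a second rational curve meets both pieces. The two curves support a cycle whose membrane integral changes by a non-zero multiple of $\int_B\w_t$ as $t$ circles the origin. This integral therefore cannot be a period.

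The proof in \cite{CDKL} uses Gauss--Manin derivatives to reduce the theorem to the work of Chen and Lewis on the Hodge-$\mathcal D$-conjecture \cite{CL}. That work rests on a detailed analysis of the limits of rational curves on special surfaces of Picard rank $20$. We need neither step. Our one substantial input on curves is the classical theorem of Bogomolov and Mumford that effective classes are represented by sums of rational curves. We never need these curves to be nodal or to meet transversally, and all lattices are treated at once.

Several of the ideas are borrowed. Cycles supported on rational curves, and their degeneration to a surface of larger Picard number, are the basis of \cite{CL}. Detecting a cycle through a new divisor class on a special fiber goes back to Mildenhall \cite{Mi} and Spie{\ss} \cite{Sp}. Sreekantan \cite{Sr} does this with rational curves on $K3$ surfaces of degree two, and Proposition \ref{mono} is a topological form of such boundary computations. The smoothing of two rational curves is due to Mori and Mukai \cite{MM}; we follow Bogomolov, Hassett and Tschinkel \cite{BHT}, who allow arbitrary singularities. The use of jumps of the Picard number to find rational curves of large degree also comes from \cite{BHT}, and is developed much further in \cite{LL,CGL}. For explicit indecomposable cycles on particular families, see \cite{MS}, \cite[\S6]{CDKL} and \cite{MaS}.

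We add two observations. A \emph{shortest} new class forces a splitting into just two curves, for any lattice (Lemma \ref{two}). Moreover, these curves have such small multiplicities that one of any three fixed rational curves meets both of them away from the point where they are glued (\S\ref{close}).

The argument does not identify the exceptions in Corollary \ref{countable}. In particular, it leaves open the question about Picard rank $20$ raised in \cite[\S7]{CDKL}.

\section{Monodromy of membrane integrals}\label{S2}

\subsection{Cycles supported on two rational curves}

A \emph{bigon} on $X$ is a quadruple $b=(f,g,p,q)$, consisting of non-constant maps $f,g:\PP^1\to X$ and points $p,q\in\C$ such that
\[
f(0)=g(p),\qquad f(\infty)=g(q).
\]
With coordinates $u$ and $z$ on the two lines, it defines the class
\[
\xi_b=f_*(\PP^1,-u)+g_*\Big(\PP^1,\frac{z-q}{z-p}\Big)\in\CH^2(X,1).
\]
We allow $p=q$, in which case the second term is zero. Up to orientation, the membrane in \eqref{reg} bounds the loop $\gamma_b$ formed by $f([0,\infty])$ followed by the image under $g$ of the segment from $q$ to $p$.

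Suppose that $b(t)$ is a bigon on $X_t$, depending holomorphically on a point $t$ of a connected manifold $T$, and that $\w_t$ is a holomorphic family of non-zero $2$-forms. We continue a membrane along a path in $T$ by trivializing the surfaces differentiably and adding the cylinder swept out by the loops $\gamma_{b(t)}$. This defines a function
\[
I(t)=\int_{\Gamma_t}\w_t
\]
on the universal cover of $T$. The following is standard; compare \cite[Proposition 4.1]{CL}.

\begin{lemma}\label{hol}
The function $I$ is holomorphic. Either $I(t)\equiv\int_\eta\w_t$ for a single flat rational homology class $\eta$, or $\Phi_{2,1}(\xi_{b(t)})\neq0$ for very general $t\in T$.
\end{lemma}

\begin{proof}
Since $I$ is continuous, holomorphy may be checked one variable at a time. Let $K$ be a small closed disk with coordinate $t$. The form $\w\wedge dt$ is a holomorphic $3$-form on the threefold over $K$, hence is closed. Stokes' theorem on $\bigcup_{t\in K}\Gamma_t$ gives
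\[
\int_{\partial K}I(t)\,dt=\pm\int_{\bigcup_{t\in K}\gamma_{b(t)}}\w\wedge dt.
\]
The right side vanishes, because a holomorphic $3$-form pulls back to zero on the surface $\PP^1\times K$. Now apply Morera's theorem. The second assertion follows because there are only countably many $\eta$.
\end{proof}

\subsection{Breaking one of the curves}

For $\tau\in\C$, let $C_\tau\subset\PP^1\times\PP^1$ be the closure of $\{uv=\tau\}$. It contains the points $(0,\infty)$ and $(\infty,0)$. For $\tau\ne0$ we identify $C_\tau$ with $\PP^1$ by the coordinate $u$, so that these points become $0$ and $\infty$. The curve $C_0$ is the union of the lines $\{v=0\}$ and $\{u=0\}$. Throughout, $\Delta$ denotes a disk.

\begin{prop}\label{mono}
Let $\X\to\Delta$ be a family and $m\geq1$. Suppose given non-constant maps $f_t:C_{t^m}\to X_t$ and $g_t:\PP^1\to X_t$, and points $p(t),q(t)\in\C$, all holomorphic in $t\in\Delta$, with
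\[
f_t(0,\infty)=g_t(p(t)),\qquad f_t(\infty,0)=g_t(q(t)).
\]
Put $\beta=f_{0*}[\{u=0\}]$, and assume $\int_\beta\w_t\not\equiv0$. Then for all but countably many $t\ne0$, the bigon $b(t)=(f_t,g_t,p(t),q(t))$ satisfies $\Phi_{2,1}(\xi_{b(t)})\neq0$.
\end{prop}

\begin{proof}
Trivialize the family differentiably over $\Delta$. As $t$ goes around the circle $|t|=\rho$, the loops $\gamma_{b(t)}$ sweep out a torus in $X_0$, and the membrane changes by this torus. We compute its homology class by letting $\rho$ tend to $0$.

For $t=\rho e^{i\theta}$, parametrize the path $u\in[0,\infty]$ on $C_{t^m}$ by
\[
(u,v)=\Big(\frac{\sqrt{\sigma^2+4\rho^m}+\sigma}{2},\
e^{im\theta}\,\frac{\sqrt{\sigma^2+4\rho^m}-\sigma}{2}\Big),
\qquad \sigma\in[-\infty,\infty].
\]
This is continuous in $(\rho,\theta,\sigma)$ down to $\rho=0$, as is the part of the loop on the second curve. We thus have a homotopy of tori. At $\rho=0$, the only part of the loop that depends on $\theta$ is
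\[
(u,v)=(0,|\sigma|e^{im\theta}),\qquad \sigma\le0,
\]
and it sweeps out the sphere $\{u=0\}$ exactly $m$ times. So the torus has class $\pm m\beta$, and continuation around the origin takes
\[
I(t)\quad\text{to}\quad I(t)\pm m\int_\beta\w_t .
\]
Hence $I$ is not single-valued on the punctured disk, whereas every period is. Lemma \ref{hol} gives the result.
\end{proof}

\section{Rational curves where the Picard number jumps}\label{S3}

A rational curve will always be reduced and irreducible. Besides Riemann--Roch and the Hodge index theorem, we use four classical facts.

\begin{enumerate}
\item[(F1)] (Bogomolov--Mumford.) Every non-zero effective divisor on a projective $K3$ surface is linearly equivalent to a sum of rational curves. See \cite{MM}, and \cite[Theorem 1.1]{LL} for this formulation.
\item[(F2)] A complex projective $K3$ surface is not uniruled, so it has only finitely many rational curves of bounded degree \cite[Chapter 13]{H}.
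\item[(F3)] The universal local deformation space of a $K3$ surface is smooth, and its period map is a local isomorphism. The locus in it where a given non-zero divisor class stays of type $(1,1)$ is a smooth hypersurface \cite[Chapter 6]{H}.
\item[(F4)] (Mori's estimate.) Let $\mathscr C\to T$ be a proper flat family of nodal curves and $\Y\to T$ a smooth proper map, with $T$ smooth. The space of pairs $(t,f:\mathscr C_t\to Y_t)$ has dimension at least $\dim T+\chi(f^*\Theta_{Y_t})$ at $(t,f)$, where $\Theta$ is the tangent bundle \cite[Theorem II.1.7]{Ko}.\footnote{In the analytic category this space exists by \cite{P}. The estimate is an obstruction calculation in its completed local ring, and is the same as in the algebraic case.}
\end{enumerate}

\subsection{Shortest new classes}

Let $\X\to\Delta$ be a non-isotrivial family. Identify the lattices $H^2(X_t,\Z)\cong H_2(X_t,\Z)$ with a fixed lattice $\Lambda$, so that $\NS(X_t)=\{x\in\Lambda: x\cdot\w_t=0\}$. Set
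\[
M=\bigcap_{t\in\Delta}\NS(X_t),\qquad h=\frac{L}{\sqrt{L^2}}\in M_\R,\qquad \deg x=h\cdot x.
\]
The sublattice $M$ is primitive. It does not change if we pull the family back by a non-constant holomorphic map of disks.

By the Hodge index theorem, $M$ is non-degenerate, and
\[
\|x\|^2=2(\deg x)^2-x^2
\]
defines a Euclidean norm on $\NS(X_t)_\R$. Let $\pr:\Lambda\to M^\perp_\Q$ be the orthogonal projection. Its kernel is $M$ and its image is discrete. We call $t$ a \emph{jump point} if $\NS(X_t)\ne M$, and we then put
\[
r(t)=\min\{\|\pr x\| : x\in\NS(X_t)\setminus M\}.
\]

\begin{lemma}\label{jump}
There are jump points with $r(t)$ arbitrarily large.
\end{lemma}

\begin{proof}
Jump points are dense \cite{O}; we recall the argument. At all but a discrete set of points $t_0$, the derivative $\w'_{t_0}$ is not proportional to $\w_{t_0}$. Being orthogonal to $\w_{t_0}$, it then has a non-zero $(1,1)$ component. So there is a real class $x$ for which $x\cdot\w_t$ has a simple zero at $t_0$. For rational $y$ close to $x$, the function $y\cdot\w_t$ has a simple zero close to $t_0$, and this is a jump point.

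A closed subdisk $K$ thus contains infinitely many jump points. The Hodge norms on $L^\perp\subset\Lambda_\R$ are uniformly equivalent over $K$, and they restrict to $\|\cdot\|$ on $\pr\NS(X_t)$. If $r$ were bounded on $K$, only finitely many vectors $d\in\pr\Lambda$ could realize the minima $r(t)$. But each such $d$ lies outside $M_\Q$, so $d\cdot\w_t$ has only finitely many zeros in $K$. This is a contradiction.
\end{proof}

In the next lemma, the implied constants and the meaning of ``large'' depend only on $M$ and $h$.

\begin{lemma}\label{two}
Let $t$ be a jump point with $r=r(t)$ large, and let $d\in\pr\NS(X_t)$ have norm $r$. Then $X_t$ contains rational curves $A$ and $B$ with
\begin{equation}\label{AB}
[A]=rh+d+O(\sqrt r),\qquad [B]=rh-d+O(\sqrt r),\qquad A^2,\,B^2=O(r),
\end{equation}
where the terms $O(\sqrt r)$ lie in $M_\R$. In particular $[A],[B]\notin M$, while $[A]+[B]\in M$ and $A\cdot B=2r^2+O(r^{3/2})>0$.
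\end{lemma}

\begin{proof}
Write the class of an irreducible curve $R$ as an orthogonal sum $(\deg R)h+e_R+\pr R$, with $e_R\in M_\R$. Adjunction gives
\begin{equation}\label{adj}
-2\le R^2=(\deg R)^2-\|e_R\|^2-\|\pr R\|^2 .
\end{equation}
Hence $\deg R\ge\sqrt{r^2-2}$ whenever $[R]\notin M$.

Choose $c>0$ such that every point of $M_\R$ is within distance $c$ of $M$. Translating a lift of $d$ by an element of $M$, we find $\alpha\in\NS(X_t)$ with $\pr\alpha=d$ whose component in $M_\R$ is within $c$ of $(r+2c)h$. Then
\[
r+c\le\deg\alpha\le r+3c,\qquad \alpha^2\ge(r+c)^2-c^2-r^2>0.
\]
So $\alpha$ is effective by Riemann--Roch, and by (F1) it is the class of a sum of rational curves. For large $r$ we have $r+3c<2\sqrt{r^2-2}$. Thus exactly one term $A$ of this sum, counted with multiplicity, lies outside $M$. It follows that $\pr A=d$ and $\deg A=r+O(1)$.

Now \eqref{adj} gives $A^2+\|e_A\|^2=O(r)$. Since $A^2\ge-2$, both terms are $O(r)$. This proves the assertions for $A$. To obtain $B$, replace $d$ by $-d$.
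\end{proof}

\subsection{Smoothing the two curves}

Move the jump point to $t=0$. Gluing the normalizations of $A$ and $B$ over a point of $A\cap B$ gives a map
\[
f_0:C_0\to X_0
\]
that normalizes $A$ on $\{v=0\}$ and $B$ on $\{u=0\}$. The next lemma is the standard smoothing argument of \cite{MM,BHT}. We include the proof in the case needed.

\begin{lemma}\label{smooth}
After shrinking $\Delta$ and making a base change $t\mapsto t^k$, the map $f_0$ extends to a holomorphic family $f_t:C_{t^m}\to X_t$ for some $m\ge1$. For $t\ne0$, the map $f_t$ is birational onto its image.
\end{lemma}

\begin{proof}
By (F3), the deformation space of $X_0$ is locally the product of a disk $\Delta'$ with the hypersurface on which $[A]+[B]$ has type $(1,1)$. So $\X$ extends to a deformation $\Y\to\Delta\times\Delta'$ in which this class has type $(1,1)$ exactly over $\Delta\times\{0\}$. Let $H$ be the germ at $(0,0,0,f_0)$ of the space of quadruples
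\[
(t,\ t',\ \tau,\ f:C_\tau\to Y_{t,t'}).
\]
By (F4), $\dim H\ge3+\chi(f_0^*\Theta_{X_0})=5$. Since $f_*[C_\tau]=[A]+[B]$, we have $t'=0$ at every point of $H$.

We claim that the locus $t=0$ in $H$ has dimension at most $4$. By (F2), the maps in this locus have image in a fixed finite union of rational curves. Being close to $f_0$, such a map passes through a point of $A$ and a point of $B$, each lying on no other curve of the union. Its source is therefore reducible, so $\tau=0$. The two components map with degree one onto $A$ and $B$, and the node maps into the finite set $A\cap B$. Hence $f$ differs from $f_0$ by automorphisms of the two lines fixing the node. These have $2+2$ parameters, which proves the claim.

There is therefore a holomorphic arc in $H$ on which $t$ is not constant. On this arc $\tau\not\equiv0$, since otherwise $A$ would deform and its class would lie in $M$. Choose the parameter $w$ on the arc so that $t=w^k$, and rescale $v$ by a unit so that $\tau=w^m$. This gives the required family.

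Finally, the scheme-theoretic preimage under $f_0$ of a general point $y\in A$ is one reduced point. The map of total spaces is proper, so it is an embedding over a neighborhood of $y$. Thus $f_t$ is birational onto its image for small $t\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

\subsection{Closing the loop}\label{close}

\begin{prop}\label{disk}
Let $\X\to\Delta$ be a non-isotrivial family. For uncountably many $t$, the surface $X_t$ carries a bigon $b$ with $\Phi_{2,1}(\xi_b)\ne0$.
\end{prop}

\begin{proof}
We are free to pull the family back by any non-constant holomorphic map of disks, since such a map has countable fibers.

\medskip
\emph{Step 1: three auxiliary curves.} Apply Lemmas \ref{jump}--\ref{smooth}, and pass to a small disk not containing the jump point. Over this disk we have a holomorphic family of parametrized rational curves of degree $2r+O(\sqrt r)$. Repeat this twice, with much larger $r$ each time. We may thus assume that there are holomorphic families of maps $g_{i,t}:\PP^1\to X_t$, for $i=1,2,3$ and all $t\in\Delta$, birational onto curves of three different degrees. The classes $\delta_i\in M$ of these curves do not depend on $t$.

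\medskip
\emph{Step 2: one of them meets both pieces.} With the $\delta_i$ now fixed, choose a new jump point with $r$ very large, and move it to $0$. Let $A$, $B$ and $f_0$ be as in \S\ref{S3}. Put $x=f_0(0,0)$ and $D_i=g_{i,0}(\PP^1)$. By \eqref{AB},
\begin{equation}\label{large}
A\cdot D_i=r\deg\delta_i+O(\sqrt r).
\end{equation}
On the other hand, the genus formula bounds the multiplicity $\mu$ of $A$ at $x$ by $\mu(\mu-1)\le A^2+2$. Hence $\mu=O(\sqrt r)$.

Let $\nu(u)=f_0(u,0)$ be the normalization of $A$. We claim that $\nu^*D_i$ is supported at $u=0$ for at most one $i$. Suppose that this happens for both $i$ and $j\ne i$. Local equations of $D_i$ and $D_j$ at $x$ generate an ideal of colength at most $n=\delta_i\cdot\delta_j$. This ideal contains $\mathfrak m_x^n$, where $\mathfrak m_x$ is the maximal ideal. Since $\nu^*\mathfrak m_x$ vanishes to order at most $\mu$ at $u=0$, we get
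\[
\min(A\cdot D_i,\ A\cdot D_j)\le n\mu=O(\sqrt r).
\]
For large $r$ this contradicts \eqref{large}, and the claim follows.

The same holds for $B$. So one of the three curves, say $D=g_0(\PP^1)$ with $g_t=g_{i,t}$, has the property that $f_0^{-1}(D)$ contains a point other than the node on each component of $C_0$. Choose the coordinates $u,v,z$ so that
\[
f_0(0,\infty)=g_0(p_0),\qquad f_0(\infty,0)=g_0(q_0),\qquad p_0,q_0\in\C.
\]

\emph{Step 3: the two intersections persist.} Extend $f_0$ to $f_t$ by Lemma \ref{smooth}. Near $(\infty,0)$, the function $\epsilon=1/u$ is a coordinate on $C_{t^m}$. The condition $f_t(\epsilon)=g_t(z)$ consists of two equations in the three variables $(\epsilon,z,t)$. The solution $(0,q_0,0)$ is isolated among those with $t=0$, because $A\ne D$. It therefore lies on an arc of solutions on which $t$ is not constant. After a base change $t\mapsto t^k$, which multiplies $m$ by $k$, we have holomorphic solutions $\epsilon=\epsilon(t)$ and $z=q(t)$.

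The automorphism
\[
(u,v)\mapsto\Big(\frac{u}{1-\epsilon(t)u},\ v-\epsilon(t)t^m\Big)
\]
of $C_{t^m}$ moves the point $u=1/\epsilon(t)$ to $(\infty,0)$. It fixes $(0,\infty)$, and it is the identity at $t=0$. We may therefore assume $f_t(\infty,0)=g_t(q(t))$. Exchanging the roles of $u$ and $v$, we likewise arrange $f_t(0,\infty)=g_t(p(t))$.

Proposition \ref{mono} now applies with $\beta=[B]$, since $[B]\notin M$ means that $\int_\beta\w_t\not\equiv0$.
\end{proof}

\subsection{Passage to the very general member}

\begin{proof}[Proof of Theorem \ref{main}]
Covering the base by countably many polydisks, we may assume that $S$ is a polydisk and that $\X\subset\PP^N\times S$ is defined by homogeneous polynomials with holomorphic coefficients. Once the degrees of $f$ and $g$ are fixed, the conditions defining a bigon $(f,g,p,q)$ on $X_s$ are holomorphic in $s$ and algebraic in the remaining data. The bigons on all the fibers are thus parametrized by countably many connected manifolds $W_j$, each Zariski open in an irreducible analytic space $\overline W_j$ that is proper over $S$. The image of $\overline W_j$ is an analytic subset of $S$. Let $Z$ be the union of those images that are not all of $S$.

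Take a disk in $S$, through a point outside $Z$, on which the period map is not constant. It meets $Z$ in a countable set. By Proposition \ref{disk}, there is a bigon with non-zero regulator over a point outside $Z$. It belongs to some $W=W_j$ that dominates $S$. By Lemma \ref{hol}, the regulator is non-zero on a dense subset of $W$.

By generic smoothness, a very general $s\in S$ lies under a point at which $W\to S$ is a submersion. Near that point $W$ is a product. So $s$ has a connected neighborhood $U$ with a holomorphic section $U\to W$ that meets our dense subset. Lemma \ref{hol}, applied to this section, shows that $\Phi_{2,1}\ne0$ at the very general point of $U$. The union of these neighborhoods is covered by countably many of them, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{countable}]
Every projective $K3$ surface occurs in one of countably many local universal families of polarized $K3$ surfaces, and these have injective period maps by (F3). It suffices to show that, in any family with injective period map, the set $E\subset S$ where $\Phi_{2,1}=0$ is countable. This is clear if $\dim S=0$. Otherwise Theorem \ref{main} places $E$ in countably many connected submanifolds of smaller dimension. The period map is still injective on each of them, so we conclude by induction.
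\end{proof}

\begin{proof}[Proof of Corollary \ref{cdkl}]
A $K3$ surface has only countably many polarizations. By Corollary \ref{countable}, the regulator therefore vanishes at only countably many points of each moduli space of polarized $K3$ surfaces. Each of these points is a proper Zariski closed subset of any subfamily of dimension $20-\ell>0$ that contains it. The first assertion is the case $\ell=1$.
\end{proof}

\begin{thebibliography}{CDKL}

\bibitem[B]{B} S. Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. \textbf{61} (1986), 267--304.

\bibitem[BHT]{BHT} F. Bogomolov, B. Hassett and Y. Tschinkel, \emph{Constructing rational curves on $K3$ surfaces}, Duke Math. J. \textbf{157} (2011), 535--550.

\bibitem[CDKL]{CDKL} X. Chen, C. Doran, M. Kerr and J. D. Lewis, \emph{Normal functions, Picard--Fuchs equations, and elliptic fibrations on $K3$ surfaces}, J. Reine Angew. Math. \textbf{721} (2016), 167--193. Numbering follows the 2011 preprint arXiv:1108.2223.

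\bibitem[CGL]{CGL} X. Chen, F. Gounelas and C. Liedtke, \emph{Curves on $K3$ surfaces}, Duke Math. J. \textbf{171} (2022), 3283--3362.

\bibitem[CL]{CL} X. Chen and J. D. Lewis, \emph{The Hodge-$\mathcal D$-conjecture for $K3$ and Abelian surfaces}, J. Algebraic Geom. \textbf{14} (2005), 213--240.

\bibitem[H]{H} D. Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge University Press, 2016.

\bibitem[KLM]{KLM} M. Kerr, J. D. Lewis and S. M\"uller-Stach, \emph{The Abel--Jacobi map for higher Chow groups}, Compos. Math. \textbf{142} (2006), 374--396.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LL]{LL} J. Li and C. Liedtke, \emph{Rational curves on $K3$ surfaces}, Invent. Math. \textbf{188} (2012), 713--727. Numbering follows arXiv:1012.3777.

\bibitem[MaS]{MaS} S. Ma and K. Sato, \emph{Higher Chow cycles on some $K3$ surfaces with involution}, arXiv:2309.16132.

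\bibitem[Mi]{Mi} S. Mildenhall, \emph{Cycles in a product of elliptic curves, and a group analogous to the class group}, Duke Math. J. \textbf{67} (1992), 387--406.

\bibitem[MM]{MM} S. Mori and S. Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, Lecture Notes in Math. \textbf{1016}, Springer, 1983, 334--353.

\bibitem[MS]{MS} S. M\"uller-Stach, \emph{Constructing indecomposable motivic cohomology classes on algebraic surfaces}, J. Algebraic Geom. \textbf{6} (1997), 513--543.

\bibitem[O]{O} K. Oguiso, \emph{Local families of $K3$ surfaces and applications}, J. Algebraic Geom. \textbf{12} (2003), 405--433.

\bibitem[P]{P} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{23} (1969), 451--459.

\bibitem[Sp]{Sp} M. Spie{\ss}, \emph{On indecomposable elements of $K_1$ of a product of elliptic curves}, $K$-Theory \textbf{17} (1999), 363--383.

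\bibitem[Sr]{Sr} R. Sreekantan, \emph{Indecomposable motivic cycles on $K3$ surfaces of degree $2$}, arXiv:2401.01052.

\end{thebibliography}

\end{document}
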